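\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\So}{\mathcal{S}^{\circ}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vfl}{v^{\mathrm{mf}}}
\newcommand{\vlp}{v^{\mathrm{LP}}}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dft}{def}

\title{Long-Run Optimization in Particle Systems:\\
a Computable Limit and an Undecidable Exchange of Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

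\begin{document}
\maketitle

\begin{abstract}
We study the optimal long-run average reward of $N$ controlled particles in
discrete time, coupled by resource constraints that must hold at every step.
This covers weakly coupled Markov decision processes and restless bandits. No
assumption is made on the transition kernel.

We show that the optimal reward converges to the value of a deterministic
problem whose trajectories must approach the winning region of a safety game
against the noise. The proof rests on a rounding theorem: in such a game,
indivisible particles can follow any fractional strategy forever, with an error
that depends neither on time nor on the number of particles.

It follows that the limit can be computed to any precision. In contrast, it is
undecidable whether the limit equals the ordinary mean field value, or Whittle's
linear programming bound, already for classical restless bandits.

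The framework is applied to a brokering problem with six states and rational
data. Its ordinary mean field value is $1$ and its true limit is
$3(\sqrt5-1)/4$.
\end{abstract}

\section{Introduction}

This paper is about the long-run optimization of Markov decision processes made
of many particles.

Take $N$ particles evolving in discrete time. At every step a controller picks
an action for each of them, subject to resource constraints on the whole
population, and the particles then move independently. Such systems are called
weakly coupled Markov decision processes. With two actions and a prescribed
number of active particles, they are the restless bandits of Whittle
\cite{whittle}. We ask what the optimal average reward becomes as $N$ grows, and
whether a deterministic model can predict it.

Gast and Gaujal \cite{gg} proved that, when one action is chosen for the entire
population, the optimal finite-horizon and discounted rewards converge to those
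of a deterministic mean field system. They observed that the average reward
requires exchanging the limits $N\to\infty$ and $T\to\infty$, where $T$ is the
horizon, and that this exchange can fail. They also proposed particle-dependent
actions as a subject for further work.

For such actions, the average reward has been studied through linear programming
relaxations, starting with Whittle's. A series of papers gives weaker and weaker
conditions under which the relaxation is asymptotically tight: a global attractor
\cite{ww,verloop,ggy}, a synchronization property \cite{ftva}, an aperiodic
unichain optimal policy \cite{hong}, and reachability conditions that allow some
multichain models \cite{yan,ga}. Finer rates hold under further assumptions
\cite{hong26}. Some condition is needed, as a periodic example in \cite{hong}
shows. These works leave two questions open. What is the limit when their
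conditions fail? Is there a necessary and sufficient condition for tightness that
one can check?

Here we answer both. Over an infinite horizon, a finite population meets every
fluctuation of positive probability, and some fluctuations force irreversible
decisions. The controller therefore collects the reward of the typical dynamics,
but must end up in a regime that it can defend against the worst ones.
Theorem~\ref{th:main} shows that this is the only correction the mean field model
needs, for every finite kernel. It gives an algorithm that computes the limit to
any precision (Corollary~\ref{co:comp}). The answer to the second question is
negative: whether the relaxation is tight, and whether the two limits commute,
are undecidable (Theorem~\ref{th:undec}). This differs from the hardness result
of \cite{pt}, which concerns the exact solution of a finite system.

The main difficulty is that the worst-case problem is a game played with
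divisible mass, whereas particles are indivisible. Rounding makes an error at
each step, and the game never ends. Theorem~\ref{th:round} shows that these
errors can be kept from accumulating. It relies on a combinatorial fact that we
have not found in the literature: every monotone map on the subsets of a finite
set has a strictly submodular Lyapunov function (Lemma~\ref{le:pot}).

Several ingredients come from earlier work. We use end components
\cite{dealfaro}, controlled invariant sets \cite{bertsekas}, and the idea of
switching between an average-case and a worst-case strategy \cite{bfrr}. Our
guides are a version of the virtual arms of \cite{ftva}. Bringing a population to
a target regime a part at a time is the method of \cite{hong,yan,ga}. Rounding
with an error bounded uniformly in time goes back to the chairman assignment
problem \cite{tijdeman}. Related safety problems on vectors and on distributions
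are studied in \cite{minkowski,agv}.

\section{Notations and definitions}

A particle has a finite state space $\St$ and a finite action set $\mathcal A$.
An element $e=(s,a)$ of $\Ed=\St\times\mathcal A$ is called a \emph{pair}. A
particle that plays $e$ moves to $s'$ with probability $K(e,s')$, and $s'$ is a
\emph{successor} of $e$ if $K(e,s')>0$. We write $\PP(\St)$ for the probability
measures on $\St$, and $\PP_N(\St)$ for those with entries in $\frac1N\N$.

All norms and distances are $\ell^1$, and $x(B)$ is the sum of the entries of $x$
over a set $B$. For a vector $y$ on $\Ed$, let $\mu(y)(s)=\sum_a y(s,a)$ and
$(yK)(s')=\sum_e y(e)K(e,s')$. A group of particles has a \emph{state count} in
$\N^{\St}$ and, once actions are chosen, a \emph{pair count} in $\N^{\Ed}$.

\subsection{Actions and policies}

Let $Y^N_t\in\PP(\Ed)$ be the pair count of the $N$ particles at time $t$,
divided by $N$. The constraints are described by a set $F\subseteq\PP(\Ed)$. A
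policy may use the whole past and private randomization, and must ensure that
$Y^N_t\in F$ almost surely for all $t$. The \emph{excess} of a vector $Y\ge0$ on
$\Ed$ is
\[
 \exc(Y)=\dist(Y,\|Y\|F).
\]

\subsection{Reward functions}

The reward at time $t$ is $r(Y^N_t)$. For an initial empirical measure
$m\in\PP_N(\St)$, the optimal average reward is
\[
 V^{*N}(m)=\sup_{\text{policies}}\ \liminf_{T\to\infty}\frac1T\sum_{t<T}\E\,r(Y^N_t).
\]
As in any finite Markov decision process, it is attained by a stationary
deterministic policy, and it is the limit as $T\to\infty$ of the optimal average
over $T$ steps \cite[Chapter~9]{puterman}.

A \emph{mean field trajectory} from $m\in\PP(\St)$ is a sequence
$(y_t)_{t\ge0}$ in $F$ with $\mu(y_0)=m$ and $\mu(y_{t+1})=y_tK$. Its value is
$\liminf_T\frac1T\sum_{t<T}r(y_t)$. The ordinary mean field value $\vfl(m)$ is the
supremum of these values. Whittle's bound is
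\[
 \vlp=\max\{r(y): y\in F,\ \mu(y)=yK\}.
\]

\subsection{Summary of the assumptions}

\begin{itemize}
\item[(A1)] \textbf{Independence} -- Given the past and the current pairs, the
particles move independently according to $K$.
\item[(A2)] \textbf{Convexity} -- The set $F$ is nonempty, closed and convex. The
reward $r:\PP(\Ed)\to[0,1]$ is concave and Lipschitz.
\item[(A3)] \textbf{Spare particles} -- There are constants $\kappa$ and $N_0$
with the following property. Let $N$ be a multiple of $N_0$, and suppose that
some particles have been given actions, with a pair count $Y$ such that
$\|Y\|+\kappa\exc(Y)\le N$. Then the other particles, whatever their states, can
be given actions so that the total pair count lies in $NF$.
\end{itemize}

From now on $N\ge2$ is a multiple of $N_0$. With $Y=0$, (A3) says that feasible
actions always exist. By (A2) the excess is subadditive, and averaging a
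trajectory over time shows that $\vfl\le\vlp$.

Both standard models satisfy (A3). In a weakly coupled process, $F$ is defined by
budgets $\sum_e c_k(e)y(e)\le b_k$ with $b_k>0$, and one action has zero cost in
every state. Giving this action to the other particles proves (A3) with $N_0=1$
and $\kappa=\max_{k,e}|c_k(e)|/b_k$. In a restless bandit, exactly $\alpha N$
particles are active, for a rational $\alpha\in(0,1)$. Here (A3) holds with
$\kappa=1/\min(\alpha,1-\alpha)$ and $N_0$ the denominator of $\alpha$.

Nothing is assumed on the recurrent classes or periods of $K$. Unlike in
\cite{gg}, the kernel does not depend on the population: particles interact only
through $F$ and $r$.

\section{Convergence results and optimal policy}

\subsection{The safe mean field problem}

A nonempty set $D$ of pairs is an \emph{end component} if every successor of a
pair of $D$ is the state of some pair of $D$, and if the transitions of $D$ make
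these states strongly connected. Two end components that share a state have an
end component as their union, so the maximal ones have disjoint sets of states. A
pair is \emph{internal} if it belongs to an end component, and is an \emph{exit}
otherwise. Let $\In$ be the set of internal pairs and $\So$ the set of their
states.

For a vector $y\ge0$ on $\Ed$, the set of its possible outcomes is
\[
 \Post(y)=\Big\{\sum_e y(e)\,p_e:\ p_e\in\PP(\St)\text{ is carried by the
 successors of }e\Big\}.
\]
This map is additive and positively homogeneous. Moreover, every point of
$\Post(y)$ is within $\|y-y'\|$ of $\Post(y')$.

Call $\ZZ\subseteq\PP(\St)$ \emph{invariant} if every $m\in\ZZ$ equals $\mu(y)$
for some $y\in F$ carried by $\In$ with $\Post(y)\subseteq\ZZ$. Unions, convex
hulls and closures of invariant sets are invariant. Hence there is a largest
invariant set $W$, which is compact and convex. It is the winning region of a
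controller who must respect the constraints forever without using an exit,
against an opponent who chooses the transitions. The set
\[
 \YY=\{y\in F:\ y\text{ is carried by }\In,\ \Post(y)\subseteq W\}
\]
is also compact and convex, and $\mu(\YY)=W$. A mean field trajectory is
\emph{safe} if $\dist(y_t,\YY)\to0$. We define
\[
 v^*(m)=\sup\Big\{\liminf_{T\to\infty}\frac1T\sum_{t<T}r(y_t):\
 (y_t)\text{ is a safe trajectory from }m\Big\}.
\]

\begin{theorem}[Convergence of the optimal average reward]\label{th:main}
Under (A1,A2,A3) there is a constant $C$, depending only on the model, such that
for all $N$, $m^N\in\PP_N(\St)$ and $m\in\PP(\St)$,
\[
 v^*(m)-C\Big(\sqrt{\tfrac{\log N}{N}}+\|m^N-m\|\Big)\ \le\ V^{*N}(m^N)\ \le\ v^*(m^N).
\]
The function $v^*$ is concave and Lipschitz. In particular,
$V^{*N}(m^N)\to v^*(m)$ whenever $m^N\to m$.
\end{theorem}

Thus the limit depends on the transition probabilities through the mean field
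dynamics, and on their supports through $\YY$. If the particle is communicating,
all pairs are internal, so $\YY=F$ and $v^*=\vfl$. In general $v^*$ can be
strictly smaller (Section~\ref{se:ex}).

The proof occupies the remainder of this section. We begin with the upper bound.

\begin{lem}\label{le:up}
For every $m\in\PP_N(\St)$ there is a safe trajectory from $m$ whose value is at
least $V^{*N}(m)$.
\end{lem}

\begin{proof}
Take an optimal stationary deterministic policy. It defines a Markov chain on
$\St^N$. Let $\mathcal R$ be a recurrent class. Since $\mathcal R$ is closed and
strongly connected, the pairs that a given particle plays in $\mathcal R$ form an
end component. So only internal pairs are played in $\mathcal R$.

Let $y$ be the normalized pair count at a configuration of $\mathcal R$. By (A1),
$\Post(y)$ is the convex hull of the empirical measures of the possible next
configurations, all of which are in $\mathcal R$. The convex hull of the
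empirical measures of $\mathcal R$ is therefore invariant, and $y\in\YY$.

Now $y_t=\E\,Y^N_t$ is a mean field trajectory. As $\YY$ is convex,
$\dist(y_t,\YY)$ is at most twice the probability that the chain is in a
transient configuration at time $t$, which tends to $0$. Finally,
$r(y_t)\ge\E\,r(Y^N_t)$ by concavity.
\end{proof}

Convex combinations of safe trajectories are safe. By Lemma~\ref{le:up}, applied
to Dirac measures, safe trajectories therefore exist from every $m$. It also
follows that $v^*$ is concave.

\subsection{A rounding theorem}

Consider the following game. It starts from $n_0\in\N^{\So}$ and
$x_0\in\R_+^{\So}$ with $\|n_0\|=\|x_0\|$. At step $t$:
\begin{enumerate}
\item the opponent picks $y_t\in\R_+^{\In}$ with $\mu(y_t)=x_t$;
\item we pick $Y_t\in\N^{\In}$ with $\mu(Y_t)=n_t$;
\item the opponent picks an integer vector $n_{t+1}\in\Post(Y_t)$;
\item we pick $x_{t+1}\in\Post(y_t)$.
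\end{enumerate}
The opponent thus controls the actions of a fluid and the transitions of the
particles. We control the actions of the particles and the transitions of the
fluid.

\begin{theorem}[Rounding uniformly in time]\label{th:round}
There is a constant $C_0$, depending only on the supports of $K$, such that we
can guarantee, for all $t$,
\[
 \max\big(\|n_t-x_t\|,\ \|Y_t-y_t\|\big)\le C_0\,(1+\|n_0-x_0\|).
\]
\end{theorem}

We will bound the error on every subset by a potential, which the next lemma
provides. Recall that a set function $\phi$ is \emph{supermodular} if
$\phi(X\cup X')+\phi(X\cap X')\ge\phi(X)+\phi(X')$ for all $X,X'$, and
\emph{submodular} if $-\phi$ is supermodular.

\begin{lem}\label{le:pot}
Let $V$ be a finite set and let $\Psi:2^V\to2^V$ preserve inclusion. There is a
function $h:2^V\to\R$ such that
\begin{align}
 h(\Psi X)&\le h(X) &&\text{for all }X,\label{eq:h1}\\
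 h(X\cup X')+h(X\cap X')&\le h(X)+h(X')-1 &&\text{for all incomparable }X,X'.\label{eq:h2}
\end{align}
\end{lem}

\begin{proof}
Suppose not. By Farkas' lemma there are weights $\alpha_X\ge0$, and weights
$\beta_{X,X'}\ge0$ on incomparable sets that are not all zero, such that for
every set function $\phi$,
\[
 \sum_X\alpha_X\big[\phi(\Psi X)-\phi(X)\big]
 +\sum_{X,X'}\beta_{X,X'}\big[\phi(X\cup X')+\phi(X\cap X')-\phi(X)-\phi(X')\big]=0 .
\]
Let $\mathcal F$ be the support of $\alpha$. Subtracting a constant from $\alpha$
along a cycle of $\Psi$ does not change the first sum. We may therefore assume
that $\mathcal F$ contains no cycle of $\Psi$ (fixed points count as cycles). For
$\phi(X)=|X|^2$ the second sum is positive, so $\mathcal F$ is not empty.
Furthermore,
\begin{equation}\label{eq:test}
 \sum_X\alpha_X\big[\phi(\Psi X)-\phi(X)\big]\le0
 \qquad\text{for every supermodular }\phi .
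\end{equation}

\emph{Step 1.} Let $X\in\mathcal F$. The function
$\phi(\cdot)=\one\{\cdot\subseteq\Psi X\}$ is supermodular, so \eqref{eq:test}
gives $\sum_{X'}\alpha_{X'}\phi(X')\ge\alpha_X>0$. Hence some $X'\in\mathcal F$ is
contained in $\Psi X$. Iterating, we find $k\ge1$ and sets $X_j\in\mathcal F$,
indexed modulo $k$, with $X_{j+1}\subseteq\Psi X_j$. Then
$X_j\subseteq\Psi^kX_j$, so the sets $\Psi^{kn}X_j$ increase with $n$ to a set
$U_j\supseteq X_j$ with $\Psi^kU_j=U_j$.

\emph{Step 2.} We show that $X_j=U_j$. For sets $U$ and $X$, define
\[
 \tau_U(X)=\inf\{n\ge0:\Psi^n(X\cap U)=\Psi^nU\},\qquad
 \phi_U(X)=2^{-(|V|+1)\tau_U(X)-|U\setminus X|},
\]
with $\phi_U(X)=0$ if $\tau_U(X)=\infty$. The function $\tau_U$ is nonincreasing.
So $\phi_U(X)$ depends only on $X\cap U$, and at least doubles when $X\cap U$
strictly increases. This makes $\phi_U$ supermodular. Indeed, the inequality is
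an equality when $X\cap U$ and $X'\cap U$ are comparable, and otherwise
$\phi_U(X\cup X')\ge2\max(\phi_U(X),\phi_U(X'))$.

Next we claim that
\begin{equation}\label{eq:gain}
 \phi_{\Psi U}(\Psi X)\ge\phi_U(X),\quad\text{with strict inequality if }0<\tau_U(X)<\infty .
\end{equation}
This is clear if $\tau_U(X)=\infty$. If $\tau_U(X)=0$, then $X\supseteq U$ and
both sides equal $1$. In the remaining case, the inclusions
$\Psi(X\cap U)\subseteq\Psi X\cap\Psi U\subseteq\Psi U$ give
$\tau_{\Psi U}(\Psi X)\le\tau_U(X)-1$. This gains a factor $2^{|V|+1}$, while the
other term of the exponent loses at most $2^{|V|}$.

Take $\phi=\sum_{i=0}^{k-1}\phi_{\Psi^iU_j}$, which is supermodular. Since
$\Psi^kU_j=U_j$, \eqref{eq:gain} gives $\phi(\Psi X)\ge\phi(X)$ for all $X$. By
\eqref{eq:test}, equality holds on $\mathcal F$, so $\tau_{U_j}(X_j)$ is $0$ or
$\infty$. It is finite by the definition of $U_j$. Hence $X_j=U_j$.

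\emph{Step 3.} Going around the indices gives $X_j\subseteq\Psi^{k-1}X_{j+1}$.
Thus $\Psi X_j\subseteq\Psi^kX_{j+1}=X_{j+1}\subseteq\Psi X_j$. So the sets $X_j$
form a cycle of $\Psi$ in $\mathcal F$, a contradiction.
\end{proof}

We also need Frank's discrete sandwich theorem \cite{frank}. \emph{Let $f\le g$
be functions on the subsets of a finite set, with $f$ supermodular, $g$
submodular and $f(\emptyset)=g(\emptyset)=0$. Then some vector $u$ satisfies
$f(B)\le u(B)\le g(B)$ for all $B$. If $f$ and $g$ take integer values, $u$ can
be chosen integer.}

\begin{proof}[Proof of Theorem \ref{th:round}]
Let $\In_s$ be the set of internal pairs with state $s$. For $A\subseteq\So$ and
$B\subseteq\In$, put
\[
 \Psi A=\{e\in\In: e\text{ has a successor in }A\},\qquad
 \Psi B=\{s\in\So:\In_s\subseteq B\},
\]
and $\Psi(A\cup B)=\Psi A\cup\Psi B$. Apply Lemma~\ref{le:pot} on
$V=\So\cup\In$. Keep only the values of $h$ on subsets of $\So$ and on subsets of
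$\In$, and add a constant so that $h\ge1$. Then reset $h$ to $0$ on the three
sets $\emptyset$, $\So$ and $\In$. Property \eqref{eq:h1} survives because $\Psi$
permutes these three sets. Property \eqref{eq:h2} survives within each of $\So$
and $\In$, because the empty set and the full set are comparable to every subset.

Let $\lambda=1+\|n_0-x_0\|$. We maintain, for all $A\subseteq\So$ and
$B\subseteq\In$,
\begin{equation}\label{eq:inv}
 n_t(A)\le x_t(A)+\lambda h(A),\qquad Y_t(B)\le y_t(B)+\lambda h(B).
\end{equation}
Since all these vectors have the same mass, this proves the theorem with
$C_0=2\max h$. The first inequality holds at $t=0$.

\emph{Choice of $Y_t$.} Let $f(B)=n_t(\Psi B)$ and
$g(B)=\lfloor y_t(B)+\lambda h(B)\rfloor$. The function $f$ is supermodular, being
a nonnegative combination of the functions $\one\{\In_s\subseteq B\}$. The
function $g$ is submodular: two integer parts lose less than $2$ in total, so the
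margin in \eqref{eq:h2} leaves an integer difference greater than $-1$. Also,
\[
 f(B)\le x_t(\Psi B)+\lambda h(\Psi B)\le y_t(B)+\lambda h(B),
\]
and $f(B)$ is an integer, so $f\le g$. Let $Y_t$ be an integer vector between $f$
and $g$. Then $Y_t\ge0$, $Y_t(\In_s)\ge n_t(s)$ for each $s$, and
$Y_t(\In)\le\|n_t\|$. Hence $\mu(Y_t)=n_t$. The bound $Y_t\le g$ gives the second
inequality of \eqref{eq:inv}.

\emph{Choice of $x_{t+1}$.} Now let $f(A)=n_{t+1}(A)-\lambda h(A)$, which is
supermodular, and $g(A)=y_t(\Psi A)$, which is submodular. We have $f\le g$
because
\[
 n_{t+1}(A)\le Y_t(\Psi A)\le y_t(\Psi A)+\lambda h(\Psi A)\le y_t(\Psi A)+\lambda h(A).
\]
Let $x_{t+1}$ lie between $f$ and $g$. Its total mass is $\|y_t\|$ and it gives no
set more than this, so it is nonnegative. By the max-flow min-cut theorem, the
inequalities $x_{t+1}(A)\le y_t(\Psi A)$ then say that $x_{t+1}\in\Post(y_t)$. The
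bound $f\le x_{t+1}$ is the first inequality of \eqref{eq:inv} at time $t+1$.
\end{proof}

Define the \emph{defect} of a state count $n$ by $\dft(n)=\dist(n,\|n\|W)$. The
defect is subadditive, positively homogeneous and $2$-Lipschitz.

\begin{coro}[Protection]\label{co:prot}
A group of particles with state count $n_0\in\N^{\So}$ can be controlled with
internal pairs so that, whatever the transitions, its defect and its excess never
exceed $C_0(1+\dft(n_0))$.
\end{coro}

\begin{proof}
Start the game from a nearest point $x_0\in\|n_0\|W$. At each step take
$y_t\in\|n_0\|\YY$ with $\mu(y_t)=x_t$, play $Y_t$, and let $n_{t+1}$ be the state
count observed. Then $x_{t+1}\in\Post(y_t)\subseteq\|n_0\|W$, so the construction
can be repeated.
\end{proof}

A group controlled in this way is said to be \emph{protected}.

\subsection{An asymptotically optimal policy}

Fix $m$ and a safe trajectory $(y_t)$ from $m$, of value $\rho$. The constants
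hidden in $O(\cdot)$ depend only on the model, not on $N$, $m$ or the trajectory.

\paragraph{Exits.}
Under any policy, the expected number of exits played by one particle is $O(1)$.
Indeed, a vector $y\ge0$ with $\mu(y)=yK$ is a stationary measure of a Markov
chain on pairs. It is carried by recurrent classes, hence by $\In$. By Farkas'
lemma there is therefore a function $\psi$ with
\[
 \psi(s)-\sum_{s'}K(e,s')\psi(s')\ge\one\{e\notin\In\}
 \qquad\text{for all }e=(s,a).
\]
Summing over time bounds the expected number of exits by $\max\psi-\min\psi$.

\paragraph{Types.}
A maximal end component $D$ has a period $d_D$. Its states split into cyclic
classes, numbered so that internal moves go from class $j$ to class $j+1$ modulo
$d_D$. A particle in class $j$ at time $t$ has \emph{type} $(D,\,j-t\bmod d_D)$.
Internal moves preserve the type. Let $d$ be the least common multiple of the
periods.

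A particle \emph{wanders} if it plays internal pairs uniformly at random. By the
theory of irreducible chains there are $L$ and $p>0$ with the following property.
After any number of steps that is at least $L$, a wandering particle is at any
given state compatible with its type with probability at least $p$.

\paragraph{The periodic regime.}
Let $Z$ be a single particle that starts with law $m$ and chooses its action at
time $t$ with the conditional probabilities of $y_t$. Its pair at time $t$ has law
$y_t$. It plays finitely many exits, so its type is eventually constant. Let $z$
be the law of this final type.

Along a subsequence, the averages $\frac1n\sum_{k<n}y_{kd+j}$ converge to limits
$\bar y_j$ for $0\le j<d$. Extend these periodically and put
$\bar m_t=\mu(\bar y_t)$. Then
\begin{equation}\label{eq:per}
 \bar y_t\in\YY,\qquad \bar m_{t+1}=\bar y_tK,\qquad
 \frac1d\sum_{j<d}r(\bar y_j)\ge\rho ,
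\end{equation}
and $\bar m_t$ gives mass $z(\theta)$ to the states of type $\theta$ at time $t$.
When $z(\theta)>0$, let $\bar y^\theta_t$ and $\bar m^\theta_t$ be these laws
conditioned on type $\theta$. Since types are preserved,
$\bar m^\theta_{t+1}=\bar y^\theta_tK$.

\paragraph{Guides.}
A \emph{guide} of type $\theta$ is a fictitious particle simulated by the
controller. It starts at some time $t$ with law $\bar m_t^\theta$ and uses the
action probabilities of $\bar y^\theta$. Its pair at any time $t'\ge t$ has law
$\bar y^\theta_{t'}$.

A real particle of type $\theta$ \emph{chases} the guide by wandering,
independently of it, until both are in the same state. From then on the particle
copies the actions of the guide, and the guide copies the transitions of the
particle. By (A1), this changes neither the law nor the independence of a family
of guides. A chase lasts more than $kL$ steps with probability at most $(1-p)^k$.

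\medskip
The trajectory $(y_t)$ may take arbitrarily long to settle. The next lemma
shortens it.

\begin{lem}\label{le:enter}
For every $N$ there is a policy for one particle with initial law $m$ such that
the law of its pair at each time $t<N$ is within $O(\log N/N)$ of $F$, and the law
of its state at time $N$ is within $O(\log N/N)$ of $\bar m_N$.
\end{lem}

\begin{proof}
Draw $t_0$ uniformly in $\{0,\dots,N-1\}$. Until time $t_0$ the particle is $Z$.
From then on the controller continues $Z$ as a simulation with its own clock, in
rounds. At the start of a round, the particle and $Z$ are in the same state, and
the two clocks agree modulo $d$.

In a round, the controller samples the path of $Z$ up to its next exit $(s,a)$, if
there is one, without sampling the transition out of that exit. If $s\notin\So$,
no internal step has been simulated and the particle is already at $s$. Otherwise
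the particle wanders until it is at $s$ at a time congruent modulo $d$ to the
simulated time of the exit. The types agree, so this takes $O(1)$ steps on
average. The particle then plays $a$, and its transition is used as that of $Z$.
If instead $Z$ has no further exit, the particle has the final type $\theta$ of
$Z$, and it chases a new guide of type $\theta$.

Given $t_0$, the process $Z$ has its original law. So the expected number of
rounds is $O(1)$, and the time $\xi$ from $t_0$ to the end of the chase satisfies
$\E[\xi\mid t_0]=O(1)$. Extend the guide to the times $t$ before its creation by
independent samples from $\bar y_t^\theta$. Since $\theta$ has law $z$, the pair
of the guide at any time $t$ has law $\bar y_t$ given $t_0$.

Given $t_0$, the pair of the particle at time $t$ thus has law $y_t$ if $t<t_0$.
If $t\ge t_0$, its law is within
\[
 2\,\mathbb P(\xi>t-t_0\mid t_0)=O\big(1/(t-t_0+1)\big)
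\]
of $\bar y_t$. Averaging over $t_0$ and using the convexity of $F$ proves both
claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put
\[
 \Delta=\sqrt{2(|\St|+4)N\log N}+N\|m^N-m\| .
\]
We build a policy with average reward at least $\rho-O(\Delta/N)$. Since
$0\le r\le1$, we may assume that $N$ is large and $\Delta/N$ is small.

Consider at most $N$ independent random pairs, or states. Hoeffding's inequality,
applied to each subset, shows that their count is farther than $\Delta$ from its
mean with probability at most
\begin{equation}\label{eq:hoef}
 2^{|\Ed|}e^{-\Delta^2/(2N)}\le2^{|\Ed|}N^{-|\St|-4}.
\end{equation}

Set aside $\lceil c\Delta\rceil$ \emph{spare} particles, and call the $n$ others
\emph{working} particles. We do this so that the state count of the working
particles is within $|\St|$ of $nm^N$. We will keep their excess below
$c_2\Delta$, for a constant $c_2$ that does not depend on $c$. With
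$c=\kappa c_2$, (A3) then provides actions for the spare particles at all times.

\emph{Entrance.} During the first $N$ steps, the working particles independently
follow the policy of Lemma~\ref{le:enter}, extended arbitrarily to initial states
outside the support of $m$. Before playing each step, we check that their pair
count is within $\Delta$ of its mean. At time $N$ we check their state count in
the same way. If a check fails, we give up and use any feasible policy forever.
By \eqref{eq:hoef}, this has probability $O(1/N)$.

As long as the checks succeed, the excess is $O(\Delta)$. At time $N$ the state
count is within $O(\Delta)$ of $n\bar m_N$. The $O(\Delta)$ particles that have no
type, or a type with $z(\theta)=0$, become spare. The other working particles
play only internal pairs from now on.

Define the \emph{imbalance} of a group with $n_\theta$ particles of each type
$\theta$ as
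\[
 \sum_\theta\Big|n_\theta-z(\theta)\sum_{\theta'}n_{\theta'}\Big| .
\]
It does not change over time. It equals the distance from
$\sum_\theta n_\theta\bar y_t^\theta$ to the multiple of $\bar y_t$ with the same
mass, and likewise for $\bar m_t$. At time $N$, the imbalance and the defect of
the working population are both $O(\Delta)$.

The policy now runs in cycles of three stages. We will show that each cycle starts
with a defect of at most $c_1\Delta$, for a suitable constant $c_1$. Until $c_1$
is fixed, the constants in $O(\cdot)$ do not depend on it.

\emph{Stage 1: splitting.} Divide the working particles into
$J=\lceil\sqrt N\rceil$ blocks, sharing the particles of each state as evenly as
possible. The state count of each block is within $|\St|$ of $1/J$ times the
total. Hence each block has size $O(\Delta)$, the imbalances of the blocks sum to
$O(\Delta)$, and their defects sum to at most $c_1\Delta+2|\St|J$. Protect each
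block separately.

\emph{Stage 2: repair.} Treat the blocks one at a time, the others staying
protected. The current block makes successive attempts. In an attempt, each of
its particles chases a new independent guide for $L'$ steps, where
$L'=O(\log N)$ is a positive multiple of $L$ such that
\[
 N(1-p)^{L'/L}\le\tfrac12(N+1)^{-|\St|}.
\]
The attempt succeeds if, at its final time $t$, the state count of the block is
within $2|\St|$ of $\sum_\theta n_\theta\bar m^\theta_t$. The defect of the block
is then at most its imbalance plus $2|\St|$, and we protect it afresh from that
state.

An attempt succeeds with probability at least $\frac12(N+1)^{-|\St|}$. To see
this, consider a multinomial law with $k\le N$ trials and probabilities
$q_1,\dots,q_j$. A most likely value $u$ has probability at least $(N+1)^{-j}$. It
satisfies $u_i>kq_i-1$ for all $i$: otherwise, moving one unit to $i$ from a cell
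with $u_l>kq_l$ would increase the probability. So $\|u-kq\|\le2j$. Apply this to
the guides of each type, recalling that different types occupy different states,
and subtract the probability that some chase is unfinished.

After Stage~2, Corollary~\ref{co:prot} bounds the total defect and the total
excess of the protected blocks by $O(\Delta)$. This bound no longer involves
$c_1$.

\emph{Stage 3: release.} Draw new independent guides for all working particles.
The first block leaves protection and its particles chase their guides. When all
have been caught, the block is \emph{released}: its particles keep following
their guides, and the second block starts its chase. We continue in this way
through all the blocks.

An \emph{alarm} rings at time $t$ if, for some $k\le J$, the pair count of the
guides of blocks $1,\dots,k$ is farther than $\Delta$ from its mean. At the first
alarm the cycle ends, before the actions of time $t$ are played, and the next
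cycle begins.

Suppose that no alarm rings at time $t$. Then the pair count of the released
blocks is within $O(\Delta)$ of the multiple of $\bar y_t$ with the same mass.
Since $\bar y_t\in\YY$, their excess at time $t$ is $O(\Delta)$. Their defect at
time $t+1$ is also $O(\Delta)$, \emph{whatever transitions occur}. The one block
that is chasing has excess and defect at most twice its size, and the remaining
blocks are protected. So the total defect is $O(\Delta)$ when the alarm rings.
This is also true if it rings at the first step of the stage, when all blocks are
protected.

We can therefore fix $c_1$ so that every cycle starts with a defect of at most
$c_1\Delta$. The excess of the working particles is then at most $c_2\Delta$ at
all times, for some constant $c_2$. This fixes $c$, and the policy is feasible.

\emph{Reward.} Call a step \emph{productive} if all blocks are released. At such a
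step $\|Y^N_t-\bar y_t\|=O(\Delta/N)$, so the reward is at least
$r(\bar y_t)-O(\Delta/N)$.

Given the past, the expected number of unproductive steps in a cycle is
\[
 O\big(JL'(N+1)^{|\St|}+N\big)=O(N^{|\St|+1}).
\]
Let $R=N^{|\St|+2}$. By \eqref{eq:hoef} and a union bound over the $J$ values of
$k$ and over $R$ steps, a cycle lasts at least $R$ steps with conditional
probability at least $1/2$. At most $T/R+1$ such cycles start before time $T$. So
the expected number of cycles started before $T$ is at most $2(T/R+1)$, and the
expected long-run fraction of unproductive steps is $O(1/N)$. By \eqref{eq:per},
the average reward is at least $\rho-O(\Delta/N)$.

Taking the supremum over safe trajectories gives the lower bound of the theorem,
and Lemma~\ref{le:up} gives the upper bound. Finally, any $m'\in\PP(\St)$ is a
convex combination of points of $\PP_N(\St)$ within $|\St|/N$ of it. Apply both
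bounds to these points, use the concavity of $v^*$, and let $N\to\infty$. This
gives $v^*(m')\ge v^*(m)-C\|m'-m\|$.
\end{proof}

Over a fixed horizon $T$, the entrance argument can be applied directly to any
mean field trajectory, safe or not. Together with Jensen's inequality, it recovers
the classical fact that the optimal $T$-step reward converges to the best $T$-step
reward of a mean field trajectory. Safety only matters when $T\to\infty$ is taken
first.

\section{Application to a brokering problem}\label{se:ex}

A broker manages $N$ clients on a cluster that can do $3N/2$ units of work per
step. Each client brings one unit of work at every step. The broker can serve it
at once ($u=0$) or postpone it ($u=1$). A postponed unit costs one unit of work in
each of the next two steps. The broker can also drop the client, at no cost, which
sends it to an absorbing state with no work. The reward is the fraction of live
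clients, meaning those not yet dropped.

The state $(a,b)\in\{0,1\}^2$ of a live client records its last two values of $u$.
Its load is $1-u+a+b$, and it moves to $(u,a)$ with probability $3/4$. With
probability $1/4$ it crashes instead and moves to a state $*$. This state behaves
like $(0,0)$, except that both serving and postponing have the effect of $u=1$.
All clients start in $(0,0)$. Let $\varphi=(1+\sqrt5)/2$.

\begin{prop}
In this model $\vfl=\vlp=1$, whereas
\[
 \lim_{N\to\infty}V^{*N}=\frac{3}{2\varphi}=\frac{3(\sqrt5-1)}4\approx0.927 .
\]
\end{prop}

\begin{proof}
In the mean field system, never drop a client and postpone only in state $*$. The
masses with $a=1$ and with $b=1$ are each at most $1/4$, so the load is at most
$3/2$. Hence $\vfl=\vlp=1$.

The exits are exactly the pairs that drop a live client. Take a point of $W$ with
live mass $w$, and play elements of $\YY$ from it. Choose the outcomes in which
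all live clients crash at the first step and none crashes afterwards. Number the
steps so that they are all in $(1,0)$ at time $0$. Let $x_t$ be the mass postponed
at time $t$, with $x_{-1}=w$ and $x_{-2}=0$. Then
\[
 w-x_t+x_{t-1}+x_{t-2}\le3/2\qquad(t\ge0).
\]
Multiply by $(1-\varphi^{-1})\varphi^{-t}$ and sum over $t$. Since
$\varphi^{-1}+\varphi^{-2}=1$, the variables $x_t$ with $t\ge0$ cancel, leaving
$\varphi w\le3/2$. Thus $v^*\le3/(2\varphi)$.

Conversely, let $w=3/(2\varphi)$. Write $p$, $q$ and $\ell$ for the masses with
$a=1$, with $b=1$ and in state $*$. Let $\ZZ$ be the set of laws with live mass
$w$ and $\varphi p+q\le\varphi w$. From such a law, postpone a total mass
\[
 x=\max(\ell,\ p+q-w/\varphi),
\]
which is at most $w$ because $p+q\le\varphi w$. The load is
$w-x+p+q\le\varphi w=3/2$. Any outcome has $p'\le x$ and $q'\le p$. It lies in
$\ZZ$, because $\ell+p\le w$ gives $\varphi\ell+p\le\varphi w$, and
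\[
 \varphi(p+q-w/\varphi)+p=\varphi(\varphi p+q)-w\le\varphi w .
\]
So $\ZZ$ is invariant. Dropping a mass $1-w$ at the first step and serving the
rest leads into $\ZZ$. Hence $v^*=w$, and Theorem~\ref{th:main} concludes.
\end{proof}

The two limits do not commute in this example, and the gap does not vanish with
$N$. Since the true limit is irrational, it is not the value of any finite linear
program with rational coefficients.

\section{Computational issues}

The limit $v^*$ is defined by an infinite game and an infinite control problem. We
first show that it can nevertheless be approximated.

\begin{coro}[The limit is computable]\label{co:comp}
There is an algorithm that returns $v^*(m)$ within $\varepsilon$, given rational
$K$, $m$ and $\varepsilon$, a rational polytope $F$, a rational linear reward $r$,
and the constants of (A3). For a fixed model and a fixed $m$, it runs in time
polynomial in $1/\varepsilon$.
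\end{coro}

\begin{proof}
The constant $C$ of Theorem~\ref{th:main} is computable. It is obtained explicitly
from $|\Ed|$, $\kappa$, $r$, $d$, $L$ and $p$, and from the functions $h$ and
$\psi$, which solve finite systems of linear inequalities. Choose $N$ of order
$(C/\varepsilon)^3$ and $m^N$ nearest to $m$, so that
$|V^{*N}(m^N)-v^*(m)|\le\varepsilon$. By symmetry, $V^{*N}$ is the optimal gain of
a Markov decision process on state counts, with at most $(N+1)^{|\Ed|}$
state--action pairs. It is computed by linear programming
\cite[Section~9.3]{puterman}.
\end{proof}

This also gives near-optimal policies at a planning cost independent of the size
of the population. Solve the problem once with the number of particles chosen in
the proof. Then cut a larger population into groups of that size with nearly equal
compositions, and control each group separately, using any feasible policy for the
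leftover particles. By (A2), the resulting policy is feasible and loses
$O(\varepsilon)$ once the population is large enough.

Corollary~\ref{co:comp} will eventually detect a gap between $v^*$ and Whittle's
bound when there is one. No algorithm can always certify that there is none.

\begin{theorem}[The exchange of limits is undecidable]\label{th:undec}
Consider restless bandits with rational transition probabilities, rewards in
$\{0,1\}$ for each particle, exactly half of the particles active, and all
particles starting in the same state. It is undecidable whether
$\lim_NV^{*N}=\vlp$. This remains true on a class of instances for which
$\vfl=\vlp=1$ and the optimal $T$-step average reward tends to $1$ as
$N\to\infty$, for every $T$.
\end{theorem}

\begin{proof}
A probabilistic automaton consists of a finite set $Q$, an initial state $q_0$, a
set $Q_f\subseteq Q$, and rational stochastic matrices $M_\ell$ indexed by the
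letters $\ell$ of a finite alphabet $\Sigma$. For a word $w$, let $x_w$ be the law
of the state after reading $w$ from $q_0$. Call the automaton \emph{empty} if
$x_w(Q_f)\le1/2$ for all $w$. Emptiness is undecidable \cite{paz,go}.

We may assume that $q_0\notin Q_f$. Add a letter $\#$ that sends every state to
$q_0$; this does not change the set of laws $x_w$. Using a common denominator $k$,
write $M_\ell(q,\cdot)$ as the law of $f(q,\ell,u)$, with $u$ uniform on
$\{1,\dots,k\}$.

\emph{The bandit.} There is one absorbing dead state, and the reward is the
fraction of live particles. A live particle goes through rounds of fixed length.
Its state records its position in the round and the data described below. It
starts a round holding some $q\in Q$, initially $q_0$.
\begin{enumerate}
\item In the first step, whatever its action, it draws a letter $\sigma$ from a
law $\nu$ of full support with $\nu(\#)=1/2$.
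\item It then records a fixed number of bits, each being the sum modulo $2$ of two
consecutive actions. A fixed surjection decodes these bits into a label
$(\sigma',u,\beta)\in\Sigma\times\{1,\dots,k\}\times\{0,1\}$.
\item It then undergoes one test step for each set $B$ in a list given below. At
this step it dies if it is passive and its data $(q,\sigma,\sigma',u,\beta)$
belong to $B$. After the last test it starts a new round holding
$f(q,\sigma',u)$.
\end{enumerate}
We keep only the live states reachable from the initial one. From each of them a
particle can return to the initial state, by surviving and choosing $\sigma'=\#$.
So the exits are exactly the pairs that kill a particle.

Consider a mean field population with no dead particle, at the start of a round.
The controller can give it labels with any conditional law given $(q,\sigma)$.
Indeed, each desired bit is the sum of a fresh fair bit and of a second bit, which
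is then also fair. So exactly half of the mass is active at both steps. If
$\lambda$ is the resulting law of the data, the population can pass the test $B$
without any death if and only if $\lambda(B)\le1/2$.

The first set of the list is $\{q\in Q_f\}$. The other sets enforce the equalities
\begin{align}
 \lambda(\sigma=\ell)&=\lambda(\sigma'=\ell),\label{eq:e1}\\
 \lambda(q=q_1,\sigma'=\ell,u=i)&=\lambda(q=q_1,\sigma'=\ell,u=j),\label{eq:e2}
\end{align}
for all $\ell$, $q_1$, $i$ and $j$. Each equality has the form
$\lambda(G)=\lambda(G')$, where $G$ and $G'$ do not involve $\beta$. After removing
their intersection, we may take $G$ and $G'$ disjoint. Let
$H=\{\beta=1\}\setminus(G\cup G')$, and put $G\cup H$, $G'\cup H$ and their
complements in the list. Passing these four tests forces
$\lambda(G)=\lambda(G')$. Conversely, if this equality holds and $\beta$ is an
independent fair bit, all four sets have mass $1/2$.

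\emph{A rule for the controller.} Let $x$ be the law of $q$ at the start of a
round. Whatever the joint law of $(q,\sigma)$ turns out to be, choose $\sigma'$
with the same law as $\sigma$, and choose $u$ and $\beta$ uniformly. Make these
three choices independent of one another and of $(q,\sigma)$. If $x(Q_f)\le1/2$,
all tests are passed and the next round starts with the law
\begin{equation}\label{eq:next}
 \sum_\ell\lambda(\sigma=\ell)\,xM_\ell .
\end{equation}
In the mean field dynamics $\sigma$ has law $\nu$, so \eqref{eq:next} gives mass
at least $1/2$ to $q_0$. The rule can then be followed forever, and no particle
dies. This proves $\vfl=\vlp=1$ and the claim on finite horizons, for every
automaton.

\emph{If the automaton is empty, then $v^*=1$.} The convex hull of the laws $x_w$
is preserved by \eqref{eq:next}, whatever letters are drawn, and all its points
satisfy $x(Q_f)\le1/2$. Consider all the laws that can occur during a round
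started in this hull, under the rule and with arbitrary outcomes of the first
step. They form an invariant set, since the other steps are deterministic. The
trajectory above is therefore safe.

\emph{If $v^*=1$, then the automaton is empty.} The live mass never increases
along a trajectory. So for every $\varepsilon>0$ there is a safe trajectory whose
live mass always exceeds $1-\varepsilon$. Look at it at the starts of rounds, and
let $t\to\infty$ and then $\varepsilon\to0$. As $W$ is compact, it contains a law
carried by the live states at the start of a round.

Fix a word $w$, and play elements of $\YY$ from this law. In successive rounds,
choose the outcome in which all particles draw the same letter, following the word
$\#w$. We stay in $W$ and no exit is used, so every test is passed. By
\eqref{eq:e1} and \eqref{eq:e2}, a round with letter $\ell$ changes the law $x$ of
$q$ into $xM_\ell$. We thus reach $x_w$, and the first test of the following round
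gives $x_w(Q_f)\le1/2$.

By Theorem~\ref{th:main}, $\lim_NV^{*N}=1$ if and only if the automaton is empty.
\end{proof}

In these instances, the initial law belongs to $W$ if and only if the automaton is
empty. So no algorithm can in general describe $W$ by finitely many rational
linear constraints.

\section{Conclusion and future work}

For weakly coupled particles in discrete time, the optimal average reward always
has a deterministic limit. It is the mean field value restricted to trajectories
that become safe against every possible outcome of the noise. This limit can be
computed to any precision, but its equality with the usual relaxations cannot be
decided. The sufficient conditions in the literature therefore cannot be completed
into a decidable criterion.

Two questions remain. First, we have made no attempt to obtain good constants. The
potential $h$ solves a linear system of exponential size, and we do not know how
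small $C_0$ can be. Second, one would like to add a common random environment, or
kernels that depend on the population as in \cite{gg}. If the environment changes
the supports of the transitions, several maps $\Psi$ appear, and
Lemma~\ref{le:pot} does not provide a potential common to all of them.

\end{document}
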